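# A direct proof of the classification of the exceptional $G_2$-invariant cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorian recently determined the infinitesimal stabilizers of the $G_2$-invariant cubic forms on traceless symmetric $7\times7$ matrices, and showed that, up to scale, exactly two of these forms are Albert norms. We give a short proof of his theorem. An explicit linear substitution turns each of the two critical cubics into a multiple of $\det A+\det B+\det C-\operatorname{tr}ABC$. For the other cubics it suffices to find the symmetries that commute with a Cartan subalgebra of $\mathfrak g_2$, and these can be read off from unique factorization.

## 1. Introduction

### The theorem

On $\mathbb R^7$, with its Euclidean metric $g$, let
$$\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.$$
The stabilizer of $\varphi$ is the compact group $G_2\subset SO(7)$. Let $W$ be the $27$-dimensional space of complex traceless symmetric $2$-tensors. The complex Lie algebras $\mathfrak g_2\subset\mathfrak{so}_7$ act faithfully on $W$, and we regard them as subalgebras of $\operatorname{End}W$. For $h\in W$ and $(a,b)\in\mathbb C^2\setminus\{0\}$, put
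$$C_0(h)=\operatorname{tr}h^3,\qquad C_\varphi(h)=\varphi_{ijk}\varphi_{pqr}h^{ip}h^{jq}h^{kr},$$
$$N_{a,b}=aC_0+bC_\varphi,\qquad \Delta=a^2-2ab+8b^2 .$$
Up to scale, the members with $\Delta=0$ are the two *critical cubics*
$$N_\pm=C_0+\lambda_\pm C_\varphi,\qquad \lambda_\pm=\frac{1\pm\mathrm i\sqrt7}{8}.$$
An endomorphism $L$ of $W$ acts on polynomials by the derivation $(\partial_Lf)(h)=df_h(Lh)$. Write $\mathfrak{stab}(N)=\{L:\partial_LN=0\}$.

**Theorem** (Grigorian [Gr, Theorem A]).

1. *The infinitesimal stabilizers are*
$$\mathfrak{stab}(N_{a,b})\cong\begin{cases}\mathfrak{so}_7&\text{if } b=0\quad(\text{dimension }21),\\ \mathfrak e_6&\text{if }\Delta=0\quad(\text{dimension }78),\\ \mathfrak g_2&\text{otherwise}\quad(\text{dimension }14).\end{cases}$$
*When $\Delta=0$, the space $W$ is one of the two mutually dual minuscule representations of $\mathfrak e_6$.*

2. *Each $N_\pm$ is linearly equivalent to the norm of the complex Albert algebra. Its stabilizer $G_\pm\subset GL(W)$ is the simply connected group $E_6(\mathbb C)$ in a faithful minuscule representation.*

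3. *Let $M$ be a $7$-manifold with a smooth $G_2$-structure, with no assumption on its torsion, and let $\mathcal W=S^2_0T^*M\otimes\mathbb C$. Then $N_\pm$ are smooth global sections of $S^3\mathcal W^*$. They define canonical reductions of the complex frame bundle of $\mathcal W$ to $G_\pm$, and complex conjugation exchanges the two reductions.*

### Previous work

Dynkin [Dy] found the subgroups $G_2\subset E_6$ that are irreducible on the $27$-dimensional module. Testerman [Te] constructed them in positive characteristic. She also reports Aschbacher's result that, in suitable characteristics, exactly two invariant cubics up to scale are of type $E_6$ if and only if the field contains $\sqrt{-7}$ (see [Te, p. 300] and the account in [Gr, §1]). Garibaldi and Guralnick [GG] and Desmet [De] treat stabilizer problems of this kind by using the Dynkin–Seitz classification of irreducible overgroups.

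The theorem as stated, with the values $\lambda_\pm$, is due to Grigorian, and his is the only proof I know. It has the following stages.

- It derives a series of tensor contraction identities, including two quartic ones, and from them a double-adjoint identity.
- It decomposes $\operatorname{End}W$ into nine isotypic components and excludes five by computing Gram matrices.
- It finds the stabilizers of $C_0$ and $C_\varphi$ separately.
- It constructs and analyses a $64$-dimensional space of extra symmetries, using Koecher operators.
- It proves that the resulting Lie algebra is simple and recognizes it from the classification.
- It obtains a non-explicit equivalence with the Albert norm from the uniqueness of the invariant cubic and Fact E below.

### What is new

The proof given here replaces all these stages by one coordinate formula (§2) and two deductions from it.

- **An explicit equivalence with the Albert norm** (Proposition 2), checked using $3\times3$ determinants.
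- **An elementary determination of all the other stabilizers at once** (§4). Every nonzero $\mathfrak g_2$-module has a zero weight, so only the symmetries commuting with a Cartan subalgebra need to be found.

No result of [Gr] is used. Nor do we use a tensor product decomposition, a classification of subgroups, or the existence of an irreducible $G_2\subset E_6$. The choice of coordinates reflects the known fact that the subgroup $SL_3$ of such a $G_2$ is a twisted diagonal in $A_2^3\subset E_6$ [Th, Lemma 5.5], but this serves only as motivation. We do not revisit the applications in [Gr, Theorems B and C].

Apart from basic Lie theory, our only input is the classical description of $E_6$, on which [Gr, §4.2] also relies.

**Fact E.** *In suitable linear coordinates, the norm of the complex Albert algebra is*
$$\mathcal N(A,B,C)=\det A+\det B+\det C-\operatorname{tr}(ABC),\qquad A,B,C\in M_3(\mathbb C).$$
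*Its stabilizer in $GL_{27}(\mathbb C)$ is the simply connected group $E_6(\mathbb C)$, acting by one of its two minuscule representations.*

The formula is the first Tits construction [Mc], [KMRT, §39]. For the stabilizer, see [SV, Theorem 7.3.2] or [GPR, §15].

## 2. The pencil in coordinates

Use the complex coframe
$$z^0=\mathrm ie^1,\qquad z^j=e^{2j}+\mathrm ie^{2j+1},\qquad z^{j'}=e^{2j}-\mathrm ie^{2j+1}\qquad(j=1,2,3).$$
In it, $\varphi$ takes the classical five-term form:
$$2\varphi=z^{123}+z^{1'2'3'}+\sum_jz^{0jj'},\qquad g=-z^0\otimes z^0+\tfrac12\sum_j(z^j\otimes z^{j'}+z^{j'}\otimes z^j).\tag{1}$$
Order the indices as $0;1,2,3;1',2',3'$. Write the matrix of $h$ with both indices raised as $2H$. Then
$$H=\begin{pmatrix}t&u^\top&v^\top\\ u&S&X\\ v&X^\top&T\end{pmatrix},\qquad (h^p{}_q)=\begin{pmatrix}-2t&v^\top&u^\top\\ -2u&X&S\\ -2v&T&X^\top\end{pmatrix},$$
where $u,v\in\mathbb C^3$, $X\in M_3(\mathbb C)$, and $S,T$ are symmetric $3\times 3$ matrices. Tracelessness says that
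$$t=\operatorname{tr}X .$$
Thus $(X,S,T,u,v)$ are linear coordinates on $W$.

Let $\sigma$ be the sum of the principal $2\times2$ minors of $X$, so that
$$\operatorname{tr}X^2=t^2-2\sigma,\qquad \operatorname{tr}X^3=t^3-3t\sigma+3\det X.$$
Let $\hat u$ be the skew matrix with entries $\hat u_{ij}=\sum_k\varepsilon_{ijk}u_k$, so that $p^\top\hat uq=\det(u,p,q)$ for $p,q\in\mathbb C^3$.

**Lemma 1.** *We have $N_{a,b}=6(F_1+F_2+F_3)$, where*
$$\begin{aligned}
F_1&=(a+4b)\det X+(4b-a)\,t\sigma-(a+2b)\,t^3,\\
F_2&=2b(\det S+\det T)-(a+2b)(v^\top Sv+u^\top Tu),\\
F_3&=\operatorname{tr}\big((aX+2btI)ST\big)+4b\operatorname{tr}\big(X(S\hat u+\hat vT)\big)+(4b-2a)\,v^\top Xu+4at\,v^\top u .
\end{aligned}$$

*Proof.* Block multiplication gives
$$C_0=-8t^3+24t\,v^\top u-6(2v^\top Xu+v^\top Sv+u^\top Tu)+2\operatorname{tr}X^3+6\operatorname{tr}(XST).$$
Here $2\operatorname{tr}X^3-8t^3=6(\det X-t\sigma-t^3)$. This gives the coefficient of $a$.

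By (1), $C_\varphi=6\cdot\frac14\cdot8\sum_{J,K}\det H_{JK}=12\sum_{J,K}\det H_{JK}$. The row triple $J$ and the column triple $K$ range over $123$, $1'2'3'$, $011'$, $022'$, $033'$. We sort these minors into three groups.

The pairs in which neither triple contains $0$ contribute
$$\det S+\det T+2\det X.$$
The pairs in which exactly one triple contains $0$ contribute
$$2\sum_j\big(\det(u,Se_j,Xe_j)+\det(v,X^\top e_j,Te_j)\big)=2\operatorname{tr}\big(X(S\hat u+\hat vT)\big),$$
where $e_j$ denotes the standard basis of $\mathbb C^3$. The remaining pairs contribute
$$\sum_{i,j}\det\begin{pmatrix}t&u_j&v_j\\ u_i&S_{ij}&X_{ij}\\ v_i&X_{ji}&T_{ij}\end{pmatrix}=t\big(\operatorname{tr}(ST)-t^2+2\sigma\big)-u^\top Tu-v^\top Sv+2v^\top Xu .$$
Adding the three groups gives the coefficient of $b$. ∎

## 3. The critical cubics

Let $\gamma=4\lambda_\pm=(1\pm\mathrm i\sqrt7)/2$. Then $\gamma^2=\gamma-2$, and hence
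$$\gamma(\gamma-1)=-2,\qquad(\gamma-1)^2=-(1+\gamma),\qquad\gamma^3=-(\gamma+2),\qquad\gamma^2(1+\gamma)=-4.\tag{2}$$

**Proposition 2.** *The formulas*
$$A=(\gamma-1)X-tI,\qquad B=S+\gamma\hat v,\qquad C=T+\gamma\hat u$$
*define a linear isomorphism $W\to M_3(\mathbb C)^3$, and*
$$\boxed{\,N_\pm=3\gamma\,\big(\det A+\det B+\det C-\operatorname{tr}(ABC)\big).\,}$$

*Proof.* The map $X\mapsto A$ multiplies traceless matrices by $\gamma-1\ne0$ and scalar matrices by $\gamma-4\ne0$. The symmetric and skew parts of $B$ and $C$ determine $S,v,T,u$. So the map is an isomorphism.

Apply Lemma 1 with $a=1$ and $4b=\gamma$. We use (2) and the standard identities
$$\det(S+\hat v)=\det S+v^\top Sv,\qquad \hat v\hat u=uv^\top-(v^\top u)I,\qquad\operatorname{tr}(S\hat u)=\operatorname{tr}(\hat vT)=0 .$$
First,
$$\begin{aligned}\tfrac\gamma2\det A&=\tfrac\gamma2\big((\gamma-1)^3\det X-(\gamma-1)^2t\sigma+(\gamma-1)t^3-t^3\big)\\&=(1+\gamma)\det X+(\gamma-1)t\sigma-(1+\tfrac\gamma2)t^3=F_1 .\end{aligned}$$
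Second,
$$\tfrac\gamma2(\det B+\det C)=\tfrac\gamma2(\det S+\det T)+\tfrac{\gamma^3}2(v^\top Sv+u^\top Tu)=F_2 .$$
Third, $-\frac\gamma2A=X+\frac\gamma2tI$ and $BC=ST+\gamma(S\hat u+\hat vT)+\gamma^2\hat v\hat u$, so
$$\begin{aligned}-\tfrac\gamma2\operatorname{tr}(ABC)&=\operatorname{tr}\big((X+\tfrac\gamma2tI)ST\big)+\gamma\operatorname{tr}\big(X(S\hat u+\hat vT)\big)\\&\qquad+\gamma^2v^\top Xu-\gamma^2(1+\gamma)\,t\,v^\top u=F_3 .\end{aligned}$$
Add these three equations and multiply by $6$. ∎

Multiplying $A,B,C$ by a cube root of $3\gamma$ absorbs the constant. By Fact E, this proves part 2 of the theorem and the case $\Delta=0$ of part 1.

## 4. The other cubics

In this section $\Delta\ne0$ and $\mathfrak s=\mathfrak{stab}(N_{a,b})$. We use two standard observations.

**Lemma 3.** *Every nonzero finite-dimensional $\mathfrak g_2$-module has $0$ as a weight.*

*Proof.* The weight lattice of $\mathfrak g_2$ is a hexagonal lattice whose six shortest nonzero vectors are the short roots. Let $\mu\ne0$ be a weight of the module, and choose a short root $\alpha$ at an angle of at most $30^\circ$ to $\mu$. Since $(\mu,\alpha)>0$, the vector $\mu-\alpha$ is also a weight. It is shorter than $\mu$, because $2(\mu,\alpha)\ge\sqrt3\,|\mu||\alpha|>|\alpha|^2$. So a weight of minimal length is $0$. ∎

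**Lemma 4.** *If $\partial_L$ kills a nonzero product of polynomials, then each factor is an eigenvector of $\partial_L$, and the eigenvalues sum to zero.*

*Proof.* The group $\{\exp(sL):s\in\mathbb R\}$ fixes the product. By unique factorization, the divisors of the product span only finitely many lines. The group permutes these lines and is connected, so it fixes each of them. The last claim is the Leibniz rule. ∎

### Weights

By (1), the diagonal matrices $\operatorname{diag}(0,w_1,w_2,w_3,-w_1,-w_2,-w_3)$ form a Cartan subalgebra $\tilde{\mathfrak h}$ of $\mathfrak{so}_7$. Those with $w_1+w_2+w_3=0$ kill $\varphi$, so they form a Cartan subalgebra $\mathfrak h$ of $\mathfrak g_2$.

From now on $(i,j,k)$ is an arbitrary permutation of $(1,2,3)$, its sign is $\varepsilon$, and repeated indices are not summed. The $19$ weight spaces of $\mathfrak h$ on the linear forms on $W$ have the following bases.

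| weight | $0$ | $w_k$ | $-w_k$ | $2w_k$ | $-2w_k$ | $w_i-w_j$ |
|---|---|---|---|---|---|---|
| basis | $X_{11},X_{22},X_{33}$ | $T_{ij},\,u_k$ | $S_{ij},\,v_k$ | $S_{kk}$ | $T_{kk}$ | $X_{ij}$ |

Let $\mathfrak s^{\mathfrak h}$ be the centralizer of $\mathfrak h$ in $\mathfrak s$. For $L\in\mathfrak s^{\mathfrak h}$, the derivation $\partial=\partial_L$ preserves each weight space. In particular, $S_{kk}$, $T_{kk}$ and $X_{ij}$ are eigenvectors. Write $[f]$ for the eigenvalue of an eigenvector $f$ of $\partial$.

**Proposition 5.** *The linear map $\mathfrak s^{\mathfrak h}\to\mathbb C^3$ given by $L\mapsto([S_{11}],[S_{22}],[S_{33}])$ is injective. If $b\neq0$, then $[S_{11}]+[S_{22}]+[S_{33}]=0$.*

*Proof.* Grade polynomials by their degrees in each of the $19$ weight spaces. The derivation $\partial$ preserves this multigrading, so it kills each multihomogeneous component of $F_1+F_2+F_3$. Up to sign, these components include the following nonzero polynomials:
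$$S_{kk}\big(2bS_{ij}^2+(a+2b)v_k^2\big),\qquad T_{kk}\big(2bT_{ij}^2+(a+2b)u_k^2\big),\tag{3}$$
$$X_{ij}T_{ii}(aS_{ij}-4\varepsilon bv_k),\qquad X_{ij}S_{jj}(aT_{ij}-4\varepsilon bu_k),\tag{4}$$
$$X_{ij}Q,\quad\text{where } Q=aS_{jk}T_{ik}+4\varepsilon b(S_{jk}u_j+v_iT_{ik})+(4b-2a)v_iu_j,\tag{5}$$
$$S_{kk}T_{kk}(aX_{kk}+2bt),\qquad X_{ij}X_{ji}\big((a+4b)X_{kk}+(4b-a)t\big).\tag{6}$$
Indeed, (3) comes from $F_2$. The terms of $F_3$ containing $X_{ij}$ make up (4) and (5). The two polynomials in (6) come from $F_3$ and $F_1$ respectively.

A further component is $2bS_{11}S_{22}S_{33}$, which proves the last assertion of the proposition. We prove injectivity in four steps.

*Step 1: the forms $aS_{ij}\pm4bv_k$, $aT_{ij}\pm4bu_k$, $v_k$ and $u_k$ are eigenvectors.*

For the first two, apply Lemma 4 to (4). Both signs occur, since we may exchange $i$ and $j$. By (5), $Q$ is also an eigenvector. Write
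$$Q=S_{jk}\,p+v_i\,q,\qquad p=aT_{ik}+4\varepsilon bu_j,\qquad q=4\varepsilon bT_{ik}+(4b-2a)u_j .$$
Since
$$a(4b-2a)-16b^2=-2\Delta\ne0,$$
the forms $p,q$ are a basis of their weight space. We know that $p$ is an eigenvector. Let $c$ be the coefficient of $q$ in $\partial q$. Comparing coefficients of $q$ in $\partial Q=[Q]Q$ gives $\partial v_i+cv_i=[Q]v_i$. So $v_i$ is an eigenvector. The form $Q$ is symmetric under $(S_{jk},v_i)\leftrightarrow(T_{ik},u_j)$, so the same argument applies to $u_j$.

*Step 2: all $24$ coordinates of nonzero weight are eigenvectors, and $\partial$ kills the monomials*
$$S_{kk}v_k^2,\quad X_{ij}v_iu_j,\quad X_{ij}S_{jj}T_{ij},\quad X_{ij}S_{jk}T_{ik},\quad T_{kk}u_k^2,\quad X_{ij}T_{ii}S_{ij}.\tag{7}$$

If $b=0$, the first claim follows directly from Step 1. Each monomial in (7) occurs in (3)–(5) with nonzero coefficient, so it is killed.

If $b\neq0$, the plane spanned by $S_{ij}$ and $v_k$ contains three pairwise non-proportional eigenvectors. For $a\ne0$, take $v_k$ and $aS_{ij}\pm4bv_k$. For $a=0$, take $v_k$ and the factors $S_{ij}\pm\mathrm iv_k$ of (3). So $\partial$ is a scalar on this plane, and likewise on the plane spanned by $T_{ij}$ and $u_k$. Each monomial in (7) therefore has the same eigenvalue as the polynomial of the same multidegree in (3)–(5), namely $0$.

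*Step 3: if every $[S_{kk}]=0$, then $\partial$ kills these $24$ coordinates.*

Use the monomials (7) in order. The first gives $[v_k]=0$. The second and third give $[u_j]=-[X_{ij}]=[T_{ij}]$. Since $T_{ij}=T_{ji}$, these numbers have a common value $m$, independent of the indices. The fourth gives $[S_{jk}]=0$, and the fifth gives $[T_{kk}]=-2m$. The sixth then gives $-3m=0$.

*Step 4: in that case $\partial$ also kills each $X_{kk}$.*

By (6) and Step 3, $\partial$ kills $aX_{kk}+2bt$ and $(a+4b)X_{kk}+(4b-a)t$. Since
$$a(4b-a)-2b(a+4b)=-\Delta\ne0,$$
it kills $X_{kk}$. Hence $L=0$. ∎

### End of the proof of part 1

Put $\mathfrak k=\mathfrak{so}_7$ if $b=0$, and $\mathfrak k=\mathfrak g_2$ otherwise. The cubic $C_0$ is built from $g$ alone and $C_\varphi$ from $g$ and $\varphi$, so $\mathfrak g_2\subseteq\mathfrak k\subseteq\mathfrak s$.

By Proposition 5, $\dim\mathfrak s^{\mathfrak h}\le3$ in the first case and $\dim\mathfrak s^{\mathfrak h}\le2$ in the second. Therefore $\mathfrak s^{\mathfrak h}$ equals $\tilde{\mathfrak h}$ or $\mathfrak h$ respectively, and in both cases it lies in $\mathfrak k$. The zero weight space of the $\mathfrak g_2$-module $\mathfrak s/\mathfrak k$ is the image of $\mathfrak s^{\mathfrak h}$, so it vanishes. By Lemma 3, $\mathfrak s=\mathfrak k$. ∎

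## 5. The reductions

Part 3 is the standard passage from an invariant tensor to a reduction of the structure group, as in [Gr]. The cubics $N_\pm$ are constant linear combinations of contractions of the smooth tensors $g$ and $\varphi$, so they are smooth sections of $S^3\mathcal W^*$. Define
$$\mathcal F_\pm=\{f:W\xrightarrow{\ \sim\ }\mathcal W_x\ \mid\ x\in M,\ N_{\pm,x}\circ f=N_\pm\}.$$
This definition involves no choices beyond the $G_2$-structure and the sign.

A smooth $G_2$-frame over an open set $U\subset M$ induces a smooth frame $f$ of $\mathcal W|_U$ lying in $\mathcal F_\pm$. Then $\mathcal F_\pm|_U=f\cdot G_\pm\cong U\times G_\pm$. So $\mathcal F_\pm$ is a principal $G_\pm$-subbundle of the complex frame bundle.

Finally, $C_0$ and $C_\varphi$ are real and $\lambda_-=\overline{\lambda_+}$. Hence $N_-(\bar h)=\overline{N_+(h)}$, both on $W$ and on each fiber. For $f\in\mathcal F_+$, the conjugate frame $\bar f(h)=\overline{f(\bar h)}$ therefore satisfies
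$$N_{-,x}(\bar fh)=\overline{N_{+,x}(f\bar h)}=\overline{N_+(\bar h)}=N_-(h).$$
The same holds with the signs reversed, so conjugation exchanges $\mathcal F_+$ and $\mathcal F_-$. This completes the proof of the theorem. ∎
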